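\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\un}{\mathbb I}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof:}\ \ }
\newcommand{\ep}{\hfill{\vrule height 10pt width 8pt depth 0pt}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}
\title{Spectral Classification of Quantum Walks\\ on Homogeneous and Rooted Binary Trees}
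\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spectral type of the coined Quantum Walks of Joye and Marin for every coin matrix $C\in U(3)$. There is never singular continuous spectrum, and the essential spectrum has at most six components. On the homogeneous tree, we list in closed form all coins that produce eigenvalues. The list contains matrices without zero entries, which disproves a conjecture of Joye and Marin. Each branch of the rooted binary tree has at most six further eigenvalues, and this bound is attained. Apart from one explicit degenerate case, they lie in distinct gaps and are characterized by a finite algebraic system, which we reduce to a cubic equation for circulant coins. The underlying criteria hold on trees of any degree.
\end{abstract}

\section{Introduction}

A coined Quantum Walk, or QW, moves a quantum particle on a graph in discrete time. At each step a unitary matrix, the coin, mixes the internal states of the particle, and each internal state is then sent along its own edge. Such operators are used in quantum algorithms and as models of quantum transport, see the reviews \cite{Ke,VA}. Their spectral type governs the long time behaviour: eigenvectors stay trapped, while absolutely continuous states leave every finite region. On $\Z^d$, the Fourier transform reduces a QW with constant coin to a family of finite matrices. On a tree, no such reduction is at hand for a general coin.
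\medskip

This paper deals with the QW $U(C)$, $C\in U(3)$, defined by Hamza and Joye \cite{HJ} on the homogeneous tree of degree three, and with its version $U_a(C)=U_{ab}(C)\oplus U_{ac}(C)$ on the rooted binary tree, due to Joye and Marin \cite{JM}. The main theorem of \cite{JM} excludes singular continuous spectrum for circulant coins, and asserts pure absolute continuity for all but four orthogonal circulant coins. Its authors expect absolutely continuous spectrum whenever $C$ is not, up to phases, a permutation matrix other than the identity. Our main result, Theorem \ref{main}, covers all of $U(3)$. It excludes singular continuous spectrum and describes two kinds of eigenvalues, each of which contradicts this expectation.

Eigenvalues of the first kind are common to both trees and have infinite multiplicity. They occur precisely for the cyclic and the exceptional coins of Section \ref{coins}, which are defined by explicit relations between the entries of $C$. For all other coins, $U(C)$ is purely absolutely continuous.

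Eigenvalues of the second kind are created by the root. The operator $U_{ab}(C)$ has at most six of them, and none is embedded unless the edge at the root decouples. For circulant coins, Theorem \ref{circ} gives their positions and weights. They already occur for some orthogonal circulant coins, so that part of \cite[Theorem 4.5]{JM} has to be corrected, see Corollary \ref{ortho} and Remark \ref{correction}. The general criteria, Theorems \ref{techhom} and \ref{techroot}, are valid in any degree $q\geq3$ and are proven in the Appendix.
\medskip

Other results on this model concern special coins. Permutation coins, some one-parameter families and coins close to a diagonal matrix are treated in \cite{HJ}, in the presence of random phases. Tiedra de Aldecoa \cite{T} treats coins that tend to diagonal matrices at infinity, and lists rooted trees and non-diagonal limits as open problems. Trapping for the Grover walk on trees is known from \cite{CHKS,HS}, and our eigenvectors of the first kind generalize the flows of \cite{HS}.

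Several of our tools come from the self-adjoint theory. Green functions on free groups are known to be algebraic \cite{BG}, and Avni, Breuer and Simon \cite{ABS} use algebraicity to exclude singular continuous spectrum for periodic Jacobi matrices on trees. The bound on the number of components is Sunada's argument \cite{Su}. Thus Theorem \ref{techhom} (a) adapts known methods. Part (b) of that theorem is a unitary counterpart of Aomoto's index formula \cite{Ao,BGM}; see \cite{BL} for metric trees with $\delta$-type couplings and \cite{ACSY} for atoms in terms of noncommutative rank. Part (c) is analogous to a criterion of Angel, Friedman and Hoory \cite{AFH}. The use of reflection coefficients as Schur functions is standard for QWs on the line \cite{CGGVWW}. To our knowledge, the classification of the coins and the results on the eigenvalues created by the root are new.

\section{Quantum Walks on Trees}

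\subsection{Homogeneous Tree}

Let $I$ be a set of $q\geq3$ letters, called colours, and let $\cT_q$ be the group generated by $I$ with the relations $j^2=e$. It becomes a tree once $x$ and $xj$ are joined by an edge of colour $j$. A site $x$ is even or odd according to its word length $|x|$. Vectors of $\cK=l^2(\cT_q)\otimes\C^I$ are written $\psi=(\psi_x)$ with $\psi_x\in\C^I$. We denote by $\D$ and $\Ss$ the open unit disc and the unit circle, and by $\sigma_p$ the set of eigenvalues.

For $q=3$ we identify $I=\{a,b,c\}$ with $\Z_3=\{0,1,2\}$, in this order. The QW of \cite{HJ,JM} is
\be\label{defU}
U(C)\,x\otimes k=\sum_{j\in\Z_3}C_{jk}\ x(j\pm1)\otimes j,
\ee
with the upper sign for even $x$ and the lower sign for odd $x$.

We shall use the scattering form of QWs, see \cite{FH,J}. A family of matrices $S_x\in U(q)$ defines a unitary operator on $\cK$ by
\be\label{scat}
(U\psi)_{xj}(j)=(S_x\psi_x)(j).
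\ee
The basis vector $|x,j\ket$ now describes a walker that has reached $x$ along the edge of colour $j$. Thus $U=FS$, where $S=\oplus_xS_x$ and $F|x,j\ket=|xj,j\ket$. We write $U(A,B)$ when $S_x=S_+=A$ at even sites and $S_x=S_-=B$ at odd sites. A {\em finite modification} of $U(A,B)$ is obtained by changing finitely many $S_x$.

\begin{lem}
$U(C)$ is unitarily equivalent to $U(A,B)$, where $A_{jk}=C_{j-1,k+1}$ and $B_{jk}=C_{j+1,k-1}$. One has $\det A=\det B=\det C$ and, for $(k,l)=(j+1,j+2)$,
\be\label{table}
A_{jj}=B_{kl}=C_{lk},\qquad B_{jj}=A_{lk}=C_{kl},\qquad A_{kl}=B_{lk}=C_{jj}.
\ee
\end{lem}
\pf Put $|x,j\ket=x\otimes(j\pm1)$, with the signs of (\ref{defU}). Then (\ref{defU}) becomes (\ref{scat}). The determinants agree because cyclic permutations of three letters are even. \ep

The even words form a free group $\Gamma$, with generators $j_0j$, $j\neq j_0$, for any fixed $j_0\in I$. The length of $\gamma\in\Gamma$ in these generators is at most $|\gamma|$. Left translations by $\Gamma$ commute with $U(A,B)$, and $\cK\simeq l^2(\Gamma)\otimes\C^{2q}$. The orbit of a pair $(x,j)$ is called its {\em type}, written $(+,j)$ for even $x$ and $(-,j)$ for odd $x$.

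\subsection{Rooted Trees and Boundary Conditions}

The {\em cone} $\cC(x,j)$ is the component of $x$ in the tree deprived of the edge $\{x,xj\}$. It consists of $x$ and of the cones $\cC(xk,k)$, $k\neq j$. Its type is that of $(x,j)$. Since $q\geq3$, every cone contains infinitely many pairwise disjoint cones of each type.

\begin{definition}
Fix an odd site $o$ and $\rho\in\Ss$, and modify $U(A,B)$ by setting $S_o=\rho\un$. The rooted QW $U_{j,\rho}$ is the restriction of this operator to the reducing subspace $\C|o,j\ket\oplus\big(l^2(\cC(oj,j))\otimes\C^I\big)$.
\end{definition}

In \cite{JM}, the root is $o=a$, and the boundary conditions are $a\otimes a\mapsto ab\otimes c$ and $a\otimes b\mapsto ac\otimes a$. In our basis they read $|a,j\ket\mapsto|aj,j\ket$ for $j=b,c$. Hence
\be
U_{ab}(C)=U_{b,1},\qquad U_{ac}(C)=U_{c,1},\qquad U_a(C)=U_{ab}(C)\oplus U_{ac}(C).
\ee

\section{Cyclic and Exceptional Coin Matrices}\label{coins}

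The eigenvalues of $U(A,B)$ will be detected by the following integer. For $\lambda\in\Ss$, let
\be\label{index}
n(\lambda)=\max\Big\{\dim\big(\ker(A-D_+)\cap\C^J\big)+\dim\big(\ker(B-D_-)\cap\C^J\big)-|J|\Big\}.
\ee
The maximum is over all $J\subset I$ and all diagonal unitary matrices $D_\pm$ with $D_+D_-=\lambda^2\un$, and $\C^J$ denotes the vectors supported in $J$. The choice $J=\emptyset$ shows that $n(\lambda)\geq0$. In this section we compute $n(\lambda)$ for $U(C)$. From now on $\Delta=\det C$.

\begin{definition}
A coin $C\in U(3)$ is {\em cyclic} if $|C_{j,j+1}|=1$ for all $j$, or $|C_{j+1,j}|=1$ for all $j$. It is {\em exceptional} if there is $\omega\in\Ss$ such that
\be\label{exc}
|C_{kl}|=|C_{lk}|\quad\mbox{and}\quad\omega\,C_{kl}C_{lk}=\big(\Delta\,\overline{C_{jj}}\big)^2\quad\mbox{whenever }\{j,k,l\}=\Z_3.
\ee
\end{definition}

By (\ref{table}), $C$ is cyclic if and only if $A$ or $B$ is diagonal. If $C$ is exceptional, then $C_{jj}$, $C_{kl}$ and $C_{lk}$ have a common modulus $h_j$, and $h_0^2+h_1^2+h_2^2=1$. So $\omega=\omega(C)$ is unique and $C$ is not cyclic.

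\begin{lem}\label{rankone}
Let $S,D\in U(3)$, with $D$ diagonal. If $S-D$ has rank at most one, then
\be\label{minor}
D(j)S_{lk}=-\det S\ \overline{S_{kl}}\quad\mbox{whenever }\{j,k,l\}=\Z_3.
\ee
The converse holds if no off-diagonal entry of $S$ vanishes. The relations (\ref{minor}) for $(j,k,l)$ and for $(j,l,k)$ are equivalent.
\end{lem}
\pf Let $M=S-D$. The cofactor of $S_{kl}$ in $S$ is $\det S\,\overline{S_{kl}}$, so
\[
M_{jj}M_{lk}-M_{jk}M_{lj}=-\det S\ \overline{S_{kl}}-D(j)S_{lk}.
\]
Thus (\ref{minor}) says that the adjugate $M'$ of $M$ is diagonal, while rank at most one means $M'=0$. If $M'$ is diagonal, $MM'=\det M\,\un$ gives $S_{jk}M'_{kk}=0$ for $j\neq k$, whence the converse. The last claim follows by complex conjugation. \ep

\begin{prop}\label{compute}
Suppose $C$ is not cyclic. Then $n(\lambda)=1$ if $C$ is exceptional and $\lambda^2=\omega(C)$, and $n(\lambda)=0$ otherwise.
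\end{prop}
\pf Take $(k,l)=(j+1,j+2)$ throughout. Call $C$ a transposition coin if $|C_{kl}|=|C_{lk}|=1$ for some $j$. Such a coin has $\Delta=-C_{jj}C_{kl}C_{lk}$, so it is exceptional with $\omega=C_{kl}C_{lk}=A_{jj}B_{jj}$.

Suppose that $J$ and $D_\pm$ give a positive value in (\ref{index}). If $J=\{j\}$, this value is $1$, and $A_{jj}=D_+(j)$, $B_{jj}=D_-(j)$. Then $C$ is a transposition coin and $\omega=\lambda^2$. If $|J|=2$, one of the kernels contains $\C^J$. This makes $A$ or $B$ diagonal, which is excluded. If $|J|=3$, both kernels have dimension two, and the value is again $1$. Lemma \ref{rankone} and (\ref{table}) then give $|C_{jj}|=|C_{kl}|=|C_{lk}|$ and
\be\label{dpm}
D_+(j)C_{kl}=-\Delta\overline{C_{jj}},\qquad D_-(j)C_{lk}=-\Delta\overline{C_{jj}}.
\ee
Multiplying these identities yields (\ref{exc}) with $\omega=\lambda^2$.

Conversely, assume (\ref{exc}) with $\omega=\lambda^2$. If all $h_j>0$, then (\ref{dpm}) defines diagonal unitary matrices with $D_+D_-=\lambda^2\un$. By Lemma \ref{rankone}, both kernels have dimension two, and we take $J=\Z_3$. If one of the $h_j$ vanishes, the scalar product of two distinct rows of $C$ reduces to one term, whose modulus is the product of the other two. So two of them vanish, $C$ is a transposition coin, and we take $J=\{j\}$ with $h_j=1$. \ep

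\subsection{Special Cases}\label{special}

{\em Cyclic coins.} Suppose $B$ is diagonal; the other case is symmetric. For even $x$, the six vectors $|x,j\ket$, $|xj,j\ket$ span an invariant subspace, and $U^2$ acts on $\psi_x$ as $BA$. This is a cyclic permutation matrix with phases, so $(BA)^3=\Delta^2\un$. Hence $\sigma(U(C))=\{\lambda:\lambda^6=\Delta^2\}$.
\medskip

\noindent{\em Circulant coins.} Write $C=\mbox{circ}(c_0,c_1,c_2)$ if $C_{jk}=c_{j-k}$. Such a coin is exceptional if and only if $|c_0|=|c_1|=|c_2|$. An example is $3^{-1/2}\mbox{circ}(e^{2\pi i/3},1,1)$, for which $\omega=e^{i\pi/3}$.
\medskip

\noindent{\em Real coins.} Every orthogonal matrix whose entry $C_{jk}$ depends only on $j+k\in\Z_3$ is exceptional, with $\omega=1$. An example is
\[
\frac13\begin{pmatrix}-1&2&2\\2&2&-1\\2&-1&2\end{pmatrix}.
\]

\section{Spectral Analysis}

\subsection{Spectral Measures and General Criteria}

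Let $\mu_{x,j}$ be the spectral measure of $|x,j\ket$ for an operator of the form (\ref{scat}). For $z\in\D$, put
\[
G_{x,j}(z)=\bra x,j|(\un-zU)^{-1}|x,j\ket=\int_\Ss\frac{d\mu_{x,j}(\lambda)}{1-z\lambda}.
\]
We use two standard facts, see \cite[Section 1.3]{Si}. The singular part of $\mu_{x,j}$ is carried by the points $\lambda$ where $\mbox{Re}\,G_{x,j}(t\bar\lambda)\to\infty$ as $t\to1^-$, and
\be\label{atom}
\mu_{x,j}(\{\lambda\})=\lim_{t\to1^-}(1-t)G_{x,j}(t\bar\lambda).
\ee
For $U(A,B)$, the measure $\mu_{x,j}$ depends only on the type of $(x,j)$, and we let $\nu$ be the sum of these $2q$ measures. A {\em gap} is a component of $\Ss\setminus\sigma(U(A,B))$.

For $S\in U(q)$, $w\in\C^I$ and $j\in I$, let $W_j=\sum_{k\neq j}w_k|k\ket\bra k|$. When $\un-W_jS$ is invertible, set
\be\label{defphi}
v_j^S(w)=(\un-W_jS)^{-1}|j\ket,\qquad\phi_j^S(w)=\bra j|Sv_j^S(w)\ket.
\ee
Let $M^S(w)$ be the matrix with zero diagonal and entries $M^S(w)_{jk}=|\bra k|v_j^S(w)\ket|^2$ for $k\neq j$.

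\begin{definition}
A {\em stable solution} at $\lambda\in\Ss$ is a pair $(f,g)\in\Ss^I\times\Ss^I$ such that all $v_j^A(g)$ and $v_j^B(f)$ are defined,
\be\label{system}
\lambda^2f_j=\phi_j^A(g),\qquad\lambda^2g_j=\phi_j^B(f)\qquad\mbox{for all }j\in I,
\ee
and $M^A(g)M^B(f)$ has spectral radius less than one.
\end{definition}

Here are our two technical results. In both, $q\geq3$, $A,B\in U(q)$ and $U=U(A,B)$.

\begin{thm}\label{techhom}{\ \\}
(a) Every finite modification of $U$ has finitely many distinct eigenvalues and no singular continuous spectrum. The set $\sigma(U)$ has at most $2q$ components.\\
(b) For all $\lambda\in\Ss$, $\nu(\{\lambda\})=n(\lambda)$. In particular, $\lambda\in\sigma_p(U)$ if and only if $n(\lambda)>0$.\\
(c) A point $\lambda\in\Ss\setminus\sigma_p(U)$ lies in a gap if and only if there is a stable solution at $\lambda$. This solution is then unique.
\end{thm}

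\begin{thm}\label{techroot} Let $j\in I$ and $\rho\in\Ss$.\\
(a) One has $\sigma_{ess}(U_{j,\rho})=\sigma_{ess}(U)=\sigma(U)$ and $\sigma_{ac}(U_{j,\rho})=\sigma_{ac}(U)$. Each $\lambda\in\sigma_p(U)$ has infinite multiplicity for $U$ and for $U_{j,\rho}$. Any other eigenvalue of $U_{j,\rho}$ is simple, and its eigenvector satisfies $\psi_o(j)\neq0$.\\
(b) A point of a gap is an eigenvalue of $U_{j,\rho}$ if and only if its stable solution satisfies $\rho f_j=1$. This happens at most once in each gap.\\
(c) If $\lambda\in\sigma(U)\setminus\sigma_p(U)$ is an eigenvalue of $U_{j,\rho}$, with eigenvector $\psi$, there is a colour $k$ such that $\psi_x(k)=0$ for all $x$.
\end{thm}

\subsection{Arbitrary Coin Matrices}

\begin{thm}\label{main} Let $C\in U(3)$.\\
(a) The operators $U(C)$, $U_{ab}(C)$ and $U_{ac}(C)$ have no singular continuous spectrum. They have the same absolutely continuous spectrum, the same eigenvalues of infinite multiplicity, and the same essential spectrum $\sigma(U(C))$, which has at most six components.\\
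(b) All eigenvalues of $U(C)$ have infinite multiplicity, and exactly one of the following holds:
\begin{itemize}
\item $C$ is cyclic and $\sigma(U(C))=\{\lambda:\lambda^6=\Delta^2\}$;
\item $C$ is exceptional, $\sigma_p(U(C))=\{\lambda:\lambda^2=\omega(C)\}$ and $\sigma_{ac}(U(C))\neq\emptyset$;
\item $U(C)$ is purely absolutely continuous.
\end{itemize}
(c) Outside $\sigma_p(U(C))$, the operator $U_{ab}(C)$ has at most six eigenvalues, all simple. If $|C_{ac}|=1$, they are the points $\lambda\notin\sigma_p(U(C))$ with $\lambda^2=C_{ac}$. If $|C_{ac}|<1$, they lie in distinct gaps, and they are the points $\lambda\notin\sigma_p(U(C))$ that admit a stable solution with $f_b=1$. The same holds for $U_{ac}(C)$, with $C_{ba}$ and $f_c$ in place of $C_{ac}$ and $f_b$.
\end{thm}

\begin{rems}\label{remmain}{\ \\}
i) Both bounds six are attained. Let $C_\pi=\mbox{\em circ}(0,0,1)$ and $C=-C_\pi$, so that $\sigma(U(C))=\{\lambda^6=1\}$. Under $U_{ab}(C)$, the vector $a\otimes a$ runs through a cycle of length six. The step at the root has weight $1$ and the other five have weight $-1$. So the six roots of $\lambda^6=-1$ are simple isolated eigenvalues. By norm continuity, $U_{ab}(C)$ has six such eigenvalues for all $C$ in a neighbourhood of $-C_\pi$ in $U(3)$.\\
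ii) The expectation of \cite{JM} therefore fails on an open set of coins for the rooted tree. For the homogeneous tree, it fails exactly for the exceptional coins without zero entries, a non-empty set of Haar measure zero.\\
iii) By Theorem \ref{techhom} (a), singular continuous spectrum is also absent for the coupled boundary conditions $U_a^\theta(C)$ of \cite[Section 2.3]{JM}.
\end{rems}

\noindent{\bf Proof of Theorem \ref{main}:} Part (a) follows from Theorems \ref{techhom} (a) and \ref{techroot} (a), and so does the claim on multiplicities in (b). The three alternatives follow from Section \ref{special}, Theorem \ref{techhom} (b) and Proposition \ref{compute}. In the exceptional case, $\nu$ has total mass $6$ and its atoms have total mass $2$, so $\sigma_{ac}\neq\emptyset$.

We prove (c) for any $U_{j,\rho}$, noting that $A_{bb}=C_{ac}$ and $A_{cc}=C_{ba}$. If $|A_{jj}|=1$, the span of $|o,j\ket$ and $|oj,j\ket$ is invariant, with eigenvalues given by $\lambda^2=\rho A_{jj}$. By Theorem \ref{techroot} (a), every eigenvalue outside $\sigma_p(U)$ is an atom of $\mu_{o,j}$, hence one of these two.

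Let $|A_{jj}|<1$. There are at most six gaps. By Theorems \ref{techhom} (c) and \ref{techroot}, it remains to exclude an eigenvector $\psi$ with $\psi_o(j)\neq0$ that vanishes on a colour $k$. Necessarily $k\neq j$; let $l$ be the third colour. Consider the ray $x_0=o$, $x_1=oj$, $x_2=ojl$, $x_3=ojlj,\dots$ By the conservation law (\ref{flux}) of the Appendix, the two components of $\psi$ on the edge $\{x_n,x_{n+1}\}$ have a common modulus $p_n$. By the same law, for $n\geq1$, the vectors $v=\psi_{x_n}$ and $Sv$, where $S=S_{x_n}$, have the same moduli entry by entry. We have $p_0>0$. Also $p_1>0$, since otherwise $|A_{jj}|=1$.

The relations $(Sv)(k)=0$ and $(S^*Sv)(k)=0$ give
\be\label{ray}
|S_{kj}||v(j)|=|S_{kl}||v(l)|,\qquad|S_{jk}||v(j)|=|S_{lk}||v(l)|.
\ee
For $n=1,2$ we have $v\neq0$. So the non-negative vectors $(|S_{kj}|,|S_{kl}|)$ and $(|S_{jk}|,|S_{lk}|)$ are collinear. They have the same length, hence they are equal. Comparing the norms of row $j$ and column $j$ gives $|S_{jl}|=|S_{lj}|$ as well. Thus the moduli of $A$ and of $B$ form symmetric matrices. By (\ref{table}), these two matrices coincide, and $|A_{kk}|=|A_{jl}|$.

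With $\alpha=|A_{kj}|$ and $\alpha'=|A_{kl}|$, (\ref{ray}) now gives $\alpha p_{2n}=\alpha'p_{2n+1}=\alpha p_{2n+2}$ for all $n\geq0$. If $\alpha>0$, then $p_{2n}$ is constant. If $\alpha=0$, then $\alpha'=0$, so $|A_{jl}|=|A_{kk}|=1$. Then $A$ and $B$ exchange $|j\ket$ and $|l\ket$ up to phases, and $p_n$ is constant. Both cases contradict $\|\psi\|<\infty$. \ep

\subsection{Circulant Coin Matrices}

For $C=\mbox{circ}(c_0,c_1,c_2)\in U(3)$, define rational functions, with common factors cancelled, by
\be\label{blaschke}
\beta_i(w)=\frac{c_i-2\Delta\bar c_iw+\Delta w^2}{1-2c_iw+\Delta\bar c_iw^2},\qquad i=1,2.
\ee

\begin{thm}\label{circ}
Let $C$ be circulant and not cyclic, and let $\mu$ be the spectral measure of $a\otimes a$ for $U_a(C)$. For $\lambda\in\Ss$, put $w=\bar\lambda^2\beta_2(1)$ and $\kappa=|\beta_1'(w)\beta_2'(1)|$. Then $\lambda$ is an atom of $\mu$ if and only if
\be\label{cubic}
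w\beta_1(w)=\beta_2(1)\quad\mbox{and}\quad\kappa<1,
\ee
and in that case
\be\label{weight}
\mu(\{\lambda\})=\frac{1-\kappa}{2(1+|\beta_1'(w)|)}.
\ee
The eigenvalues of $U_a(C)$ are these atoms, together with the square roots of $\omega(C)$ when $|c_0|=|c_1|=|c_2|$.
\end{thm}

The proof is in Section \ref{proofcirc}, as is that of the next statement. Recall that an orthogonal circulant matrix has $c_0+c_1+c_2=\pm1$.

\begin{cor}\label{ortho}
Let $C\in U(3)$ be circulant and not cyclic.\\
(a) If $c_0+c_1+c_2=1$ and the $|c_i|$ are not all equal, $U_a(C)$ is purely absolutely continuous.\\
(b) If $C$ is real and $c_0+c_1+c_2=-1$, the eigenvalues of $U_a(C)$ are exactly
\begin{itemize}
\item $\pm i$, when $c_0>-2/5$;
\item the roots of $\lambda^4-(1-c_1)\lambda^2+1$, when $4(1-c_1)(1+c_2)<(1+c_1)(1-3c_2)$.
\end{itemize}
\end{cor}

\begin{rem}\label{correction}
Part (a) contains the result of \cite{JM} for orthogonal circulant coins with row sum $1$. Part (b) and Remark \ref{remmain} i) contradict the assertions of \cite[Theorem 4.5]{JM} for row sum $-1$. For instance, if $C=\frac13\mbox{\em circ}(1,-2,-2)$, then $\mu(\{i\})=\mu(\{-i\})=7/18$. The two signs behave differently because $C\mapsto-C$ leaves the boundary condition unchanged. Those assertions become correct if one takes $\rho=-1$ for these coins.
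\end{rem}

\section{Appendix}

\subsection{Solutions on Cones}

Consider any operator (\ref{scat}) and $|z|\leq1$. A {\em $z$-solution} on $\cC=\cC(x,j)$ is a vector $\psi\in l^2(\cC)\otimes\C^I$ such that
\[
\psi_{yk}(k)=z(S_y\psi_y)(k)\quad\mbox{whenever }y,yk\in\cC.
\]
Its {\em input} is $u=\psi_x(j)$ and its {\em output} is $u'=(S_x\psi_x)(j)$. Extending $\psi$ by zero, we have
\be\label{defect}
(\un-zU)\psi=u|x,j\ket-zu'|xj,j\ket.
\ee
Summing the squared moduli of the defining relations gives
\be\label{norm}
\|\psi\|^2-|u|^2=|z|^2\big(\|\psi\|^2-|u'|^2\big).
\ee
In particular $|u|=|u'|$ if $|z|=1$. The restriction of a $z$-solution to a smaller cone is a $z$-solution, and an eigenvector with eigenvalue $\lambda$ restricts to a $\bar\lambda$-solution on every cone. So every eigenvector of (\ref{scat}), and thus of $U_{j,\rho}$ after extension by zero, satisfies
\be\label{flux}
|\psi_x(k)|=|(S_x\psi_x)(k)|=|\psi_{xk}(k)|\quad\mbox{for all }x,k.
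\ee

For $z\in\D$, the unique $z$-solution with input $1$ is $(\un-zT)^{-1}|x,j\ket$, where $T$ is the compression of $U$ to the cone. Let $R_{x,j}(z)$ be $z^2$ times its output. This function is holomorphic in $\D$, and $|R_{x,j}(z)|\leq|z|^2$ by (\ref{norm}) and $\|\psi\|\geq1$.

\begin{lem}\label{rec}
For $z\in\D$, with $w_k=R_{xk,k}(z)$,
\be\label{recursion}
R_{x,j}=z^2\phi_j^{S_x}(w),\qquad G_{x,j}=\frac1{1-z^{-2}R_{x,j}R_{xj,j}}.
\ee
\end{lem}
\pf Let $\psi$ be the solution with input $1$. For $k\neq j$, its restriction to $\cC(xk,k)$ has input $z(S_x\psi_x)(k)$, and $\psi_x(k)$ is $z$ times the output of this restriction. Hence $\psi_x(k)=w_k(S_x\psi_x)(k)$, that is,
\be\label{local}
\psi_x=|j\ket+W_jS_x\psi_x.
\ee
Since $\|W_j\|<1$, the first formula follows. Next, $(\un-zU)^{-1}|x,j\ket$ restricts to $z$-solutions on $\cC(x,j)$ and $\cC(xj,j)$. Their inputs $u_1=G_{x,j}$ and $u_2$ satisfy $u_2=z^{-1}R_{x,j}u_1$ and $u_1=1+z^{-1}R_{xj,j}u_2$. This gives the second formula. \ep

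For $U(A,B)$, the function $R_{x,j}$ depends only on the type and is written $R_{\pm,j}$. For the rooted walk, $R_{o,j}=\rho z^2$, so
\be\label{groot}
G_{o,j}=\frac1{1-\rho R_{+,j}}.
\ee

\subsection{Proof of Theorem \ref{techhom}}

For a bounded operator $X$ on $l^2(\Gamma)\otimes\C^m$ commuting with left translations, let $\tau(X)=\sum_{i=1}^m\bra e\otimes i|X\,e\otimes i\ket$ be its von Neumann trace. It is positive on non-zero projections, and $\tau(V^*V)=\tau(VV^*)$ for every $\Gamma$-equivariant bounded map $V$ between two such spaces. The number $\nu(\{\lambda\})$ is the trace of the projection onto $\ker(U-\lambda)$. We need two results on the free group $\Gamma$.
\begin{itemize}
\item Pimsner--Voiculescu \cite{PV}: every projection in $M_m(C_r^*(\Gamma))$ has integer trace $\tau$. Here $C_r^*(\Gamma)$ is the norm closed algebra generated by the right translations.
\item Haagerup \cite[Lemma 1.5]{Ha}: convolution by $\xi$ on $l^2(\Gamma)$ has norm at most $2\big(\sum_\gamma|\xi(\gamma)|^2(1+\ell(\gamma))^4\big)^{1/2}$, where $\ell$ is the length in the free generators.
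\end{itemize}

\noindent{\bf Proof of (a):} By Lemma \ref{rec}, the vector $y=(R_{\pm,j})$ satisfies $y=z^2\Phi(y)$, where $\Phi$ is rational and regular at $y(0)=0$. Let $\mathbb K$ be the field of meromorphic functions on $\D$ generated by $\C(z)$ and the entries of $y$. A derivation $\delta$ of $\mathbb K$ over $\C(z)$ satisfies $(\un-z^2\Phi'(y))\delta y=0$. The determinant of this system equals $1$ at $z=0$, so it is non-zero in $\mathbb K$, and $\delta=0$. A finitely generated field extension without non-zero derivations is algebraic \cite[Chapter VIII, \S5]{L}. Hence $\mathbb K$ is algebraic over $\C(z)$.

For a finite modification, every $R_{x,j}$ belongs to $\mathbb K$. This is clear if $\cC(x,j)$ contains no modified site. In general it follows from (\ref{recursion}), by induction on the largest distance from $x$ to a modified site of the cone. So $G_{x,j}\in\mathbb K$ is a root of a polynomial with coefficients in $\C[z]$. As in \cite{JM}, it stays bounded near each point of $\Ss$ where the leading coefficient does not vanish. The singular part of every $\mu_{x,j}$ therefore has finite support, and there is no singular continuous spectrum.

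The eigenvalues of $U$ are the atoms of $\nu$, so they are finite in number. An eigenvector of a finite modification that vanishes at all modified sites is an eigenvector of $U$. Otherwise, its eigenvalue is an atom of one of the finitely many $\mu_{x,j}$ with $x$ modified.

Finally, $U\in M_{2q}(C_r^*(\Gamma))$. The spectral projection of a non-empty subset of $\sigma(U)$ that is relatively open and closed lies in this algebra, so its trace is at least $1$. As $\tau(\un)=2q$, there are at most $2q$ components. \ep

\noindent{\bf Proof of (b):} Take $J$ and $D_\pm$ as in (\ref{index}), and subspaces $E_\pm\subset\ker(S_\pm-D_\pm)\cap\C^J$. Let $\cE$ be the space of $\psi\in\cK$ with $\psi_x\in E_+$ for even $x$ and $\psi_x\in E_-$ for odd $x$. Define an equivariant map $\partial:\cE\to l^2(\Gamma)\otimes\C^J$ by
\[
(\partial\psi)(x,j)=D_+(j)\psi_x(j)-\lambda\psi_{xj}(j).
\]
Since $D_+D_-=\lambda^2\un$, the relation $(\partial\psi)(x,j)=0$ is equivalent to $D_-(j)\psi_{xj}(j)=\lambda\psi_x(j)$. Hence $\ker\partial=\cE\cap\cN$, where $\cN=\ker(U-\lambda)$. Apply $\tau(V^*V)=\tau(VV^*)$ to the partial isometry in the polar decomposition of $\partial$. For the projection $P_{\ker\partial}$ onto the kernel, this gives
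\be\label{ranknull}
\tau(P_{\ker\partial})\geq\dim E_++\dim E_--|J|,
\ee
with equality if $\partial$ has dense range. Thus $\nu(\{\lambda\})\geq n(\lambda)$.

For the reverse inequality, let $E_\pm=\{\psi_x:\psi\in\cN\}$, with $x$ even, respectively odd. These spaces depend only on the parity of $x$. By (\ref{flux}), the linear forms $v\mapsto(S_\pm v)(j)$ and $v\mapsto v(j)$ have equal moduli on $E_\pm$. So the first is $D_\pm(j)$ times the second, for some $D_\pm(j)\in\Ss$. Let $J$ be the set of colours $j$ for which $v(j)$ does not vanish identically on $E_+$. By (\ref{flux}), $E_-$ gives the same set. For $j\in J$, the eigenvalue equation forces $D_+(j)D_-(j)=\lambda^2$. For $j\notin J$, the numbers $D_\pm(j)$ are arbitrary, and we choose them with this product.

We are now in the previous setting, with $\ker\partial=\cN$. Given an even $x$ and $j\in J$, pick $\psi\in\cN$ with $\psi_x(j)\neq0$. Its restriction to $\cC(x,j)$ belongs to $\cE$, and $\partial$ maps this restriction to a non-zero multiple of the basis vector at $(x,j)$. So the range is dense, equality holds in (\ref{ranknull}), and $\nu(\{\lambda\})\leq n(\lambda)$. \ep

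For part (c), fix $\lambda\in\Ss\setminus\sigma_p(U)$ and put $z=\bar\lambda$. By (\ref{norm}) and (\ref{defect}), a $z$-solution with zero input belongs to $\ker(U-\lambda)$. Therefore
\be\label{unique}
\mbox{a $z$-solution with zero input vanishes.}
\ee
Call a type {\em admissible} if its cones $\cC(x,j)$ carry a $z$-solution with input $1$. This solution is unique, and we denote it by $\psi^{x,j}$. The next lemma is also what rules out embedded eigenvalues.

\begin{lem}\label{key}
If for every colour $j$ at least one of the types $(\pm,j)$ is admissible, then $\lambda\notin\sigma(U)$. Conversely, if $\lambda\notin\sigma(U)$, all types are admissible.
\end{lem}
\pf Let $L=\un-zU$, a normal injective operator. We first prove exponential decay. Let $N$ be the maximum of $\|\psi^{x,j}\|^2$ over the finitely many admissible types. By (\ref{unique}), any $z$-solution on any cone $\cC(y,k)$ has at least a fraction $1/N$ of its squared norm at the site $y$. Applying this to successive subcones, we get
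\be\label{decay}
\sum_{y:\ {\rm dist}(x,y)\geq n}\|\psi^{x,j}_y\|^2\leq N(1-1/N)^n.
\ee

Select one admissible type $(\epsilon,j)$ for each $j$. Let $D_\epsilon(j)\in\Ss$ be the output of its solution, and let $D_{-\epsilon}(j)=\lambda^2/D_\epsilon(j)$. Let $D$ be the diagonal operator on $\cK$ given by $D_+$ at even sites and $D_-$ at odd sites. The unitary operator $zFD$ has square $\un$, so $P=\frac12(\un-zFD)$ is an orthogonal projection. Its range has an orthogonal basis with one vector for each edge, namely
\[
\eta_{x,j}=2P|x,j\ket,\qquad\|\eta_{x,j}\|^2=2,\qquad(x,j)\mbox{ of selected type}.
\]
By (\ref{defect}), $L\psi^{x,j}=\eta_{x,j}$. Define
\[
K=\frac12\sum|\psi^{x,j}\ket\bra\eta_{x,j}|,
\]
the sum being over the pairs of selected type. This is a finite matrix of convolution operators on $\Gamma$. It is bounded by (\ref{decay}) and Haagerup's inequality, and $LK=P$.

Let $\varphi\in\cK$. From $P=K^*L^*$ and the normality of $L$ we get $\|P\varphi\|\leq\|K\|\|L\varphi\|$. Since $2P-L=zF(S-D)$,
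\[
\|(S-D)\varphi\|\leq(1+2\|K\|)\|L\varphi\|.
\]
Write $\varphi=\varphi_0+\varphi_1$, with $\varphi_0\in\ker(S-D)$ and $\varphi_1\perp\ker(S-D)$. The operator $S-D$ is a direct sum of copies of two matrices, so it is bounded below on the orthogonal complement of its kernel. Hence $\|\varphi_1\|\leq\mbox{const}\,\|L\varphi\|$. Moreover, $L\varphi_0=2P\varphi_0$ lies in the range of $P$, so $LKL\varphi_0=L\varphi_0$. Injectivity gives $\varphi_0=KL\varphi_0$, and thus $\|\varphi_0\|\leq\|K\|(\|L\varphi\|+2\|\varphi_1\|)$. So $L$ is bounded below. Being normal, it is invertible.

Conversely, let $L$ be invertible. The preimage under $L$ of the span of $|x,j\ket$ and $|xj,j\ket$ has dimension two. Each of its elements is the sum of a $z$-solution on $\cC(x,j)$ and of one on $\cC(xj,j)$. By (\ref{unique}), each cone contributes at most one dimension, so both are admissible. \ep

\noindent{\bf Proof of (c):} Let $\lambda\notin\sigma(U)$, so that all types are admissible. Let $f_j$ and $g_j$ be $z^2$ times the outputs of $\psi^{x,j}$ for even and odd $x$. They lie in $\Ss$. As in Lemma \ref{rec}, $\psi_x^{x,j}$ satisfies (\ref{local}), with $w=g$ for even $x$ and $w=f$ for odd $x$.

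Suppose $v=W_jS_xv$. The vector equal to $v$ at $x$, and to $z(S_xv)(k)\,\psi^{xk,k}$ on $\cC(xk,k)$ for $k\neq j$, is a $z$-solution with zero input. So $v=0$. The inverses in (\ref{defphi}) therefore exist, $\psi_x^{x,j}=v_j^{S_x}(w)$, and (\ref{system}) holds. The restriction of $\psi^{x,j}$ to $\cC(xk,k)$ has an input of modulus $|\psi_x^{x,j}(k)|$. So the squared norms $N_j^\pm$ of the solutions of type $(\pm,j)$ satisfy
\[
N^+\geq1+M^A(g)N^-,\qquad N^-\geq1+M^B(f)N^+,
\]
entry by entry. Thus $M^A(g)M^B(f)N^+<N^+$ entry by entry, and the spectral radius is less than one.

Conversely, let $(f,g)$ be a stable solution. We construct $\psi$ on $\cC(x,j)$ recursively, starting from $u_x=1$. For $\cC(y,k)\subset\cC(x,j)$, with $w=g$ or $w=f$ according to the parity of $y$, put
\[
\psi_y=u_y\,v_k^{S_y}(w),\qquad u_{ym}=z(S_y\psi_y)(m)\quad\mbox{for }m\neq k.
\]
Then $\psi_{ym}(m)=z(S_y\psi_y)(m)$, and (\ref{system}) gives
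\[
z(S_{ym}\psi_{ym})(m)=w_m(S_y\psi_y)(m)=\psi_y(m).
\]
Moreover $|u_{ym}|^2=M^{S_y}(w)_{km}|u_y|^2$, so the condition on the spectral radius makes $\psi$ square summable. All types are thus admissible, and $\lambda\notin\sigma(U)$ by Lemma \ref{key}. The outputs of these solutions are $\lambda^2f_j$ and $\lambda^2g_j$, so $(f,g)$ is unique by (\ref{unique}). \ep

\subsection{Proof of Theorem \ref{techroot}}

\noindent{\bf Proof of (a):} The operators $U$ and $U_{j,\rho}$ agree on vectors supported in $\cC(oj,j)$. A finitely supported approximate eigenvector of $U$ has infinitely many $\Gamma$-translates with disjoint supports in this cone. So $\sigma(U)$ is contained in $\sigma_{ess}(U)$ and in $\sigma_{ess}(U_{j,\rho})$. Conversely, $\sigma_{ess}(U_{j,\rho})\subset\sigma(U)$, because $U_{j,\rho}$ is a direct summand of a finite rank perturbation of $U$. By Theorem \ref{techhom} (a), the absolutely continuous spectrum of either operator is the set of non-isolated points of its essential spectrum. These two sets are therefore equal.

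Let $\lambda\in\sigma_p(U)$. The translates of an eigenvector tend weakly to zero, so the eigenspace has infinite dimension. Given an edge $\{x,xk\}$, it thus contains some $\psi\neq0$ with $\psi_x(k)=0$. By (\ref{flux}) and (\ref{defect}), the restrictions of $\psi$ to both sides of this edge belong to the eigenspace. One of them is non-zero, and it has infinitely many translates with disjoint supports in $\cC(oj,j)$. These are eigenvectors of $U_{j,\rho}$.

Let $\lambda\notin\sigma_p(U)$. An eigenvector of $U_{j,\rho}$ consists of a $\bar\lambda$-solution on $\cC(oj,j)$, with input $u$ and output $u'$, and of a number $\psi_o(j)$, subject to
\be\label{bc}
\psi_o(j)=\bar\lambda u',\qquad u=\bar\lambda\rho\,\psi_o(j).
\ee
By (\ref{unique}), it is determined by $\psi_o(j)$. This proves the last claim. \ep

\noindent{\bf Proof of (b):} In a gap, the type $(+,j)$ is admissible and $u'=\lambda^2f_ju$. So (\ref{bc}) has a non-zero solution if and only if $\rho f_j=1$.

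Let $\Lambda$ be the complex conjugate of a gap. The function $G_{e,j}$ of $U$ is holomorphic across $\Lambda$, with real part $1/2$ there. Put $r_\pm=z^{-2}R_{\pm,j}$. By (\ref{recursion}),
\[
h=z^2r_+r_-=1-1/G_{e,j}
\]
is holomorphic across $\Lambda$, where $|h|=1$ and $h\neq1$. In $\D$ we have $|h|\leq|r_\pm|\leq1$, so $|r_\pm|\to1$ at $\Lambda$. By Schwarz reflection, $r_\pm$ extend holomorphically across $\Lambda$. By the Cauchy--Riemann equations, their arguments are non-decreasing along $\Lambda$.

By (a), an eigenvalue $\lambda$ in the gap is an atom of $\mu_{o,j}$. By (\ref{groot}), $\rho z^2r_+(z)=1$ at $z=\bar\lambda$. Between two such points of $\Lambda$, the argument of $z^2r_+$ would increase by at least $2\pi$. So would that of $h$, contradicting $h\neq1$. \ep

\noindent{\bf Proof of (c):} If $\psi$ does not vanish on some edge of colour $k$, then by (\ref{flux}) the cone beyond this edge, seen from the root, is admissible. If this happened for every colour, Lemma \ref{key} would give $\lambda\notin\sigma(U)$. \ep

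\subsection{Proofs of Theorem \ref{circ} and Corollary \ref{ortho}}\label{proofcirc}

The matrices $A$ and $B$ are circulant, with diagonal entries $c_1$ and $c_2$ of modulus less than one. By cyclic symmetry of the colours, $R_{\pm,j}=R_\pm$ does not depend on $j$. Let $S=A$, $i=1$, or $S=B$, $i=2$. For $w\in\D$, put $v=v_j^S(w,w,w)$ and $\phi=\phi_j^S(w,w,w)$. Then $(\un-wS)v=(1-w\phi)|j\ket$ and $v(j)=1$. Hence, by Cramer's rule,
\be\label{trace}
\frac1{1-w\phi}=\frac13\,\mbox{tr}\,(\un-wS)^{-1}=\frac{1-2c_iw+\Delta\bar c_iw^2}{1-3c_iw+3\Delta\bar c_iw^2-\Delta w^3}.
\ee
This gives $\phi=\beta_i(w)$, so $\beta_i$ is holomorphic in $\D$. By (\ref{blaschke}), it has modulus one on $\Ss$, and $|\beta_i(0)|<1$. It is therefore a non-constant finite Blaschke product, and $w\beta_i'(w)/\beta_i(w)=|\beta_i'(w)|$ on $\Ss$.
\medskip

\noindent{\bf Proof of Theorem \ref{circ}:} For $0<t<1$, Lemma \ref{rec} shows that $y(t)=R_+(t\bar\lambda)$ is a fixed point of
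\[
\Psi(t,y)=t^2\bar\lambda^2\beta_1\big(t^2\bar\lambda^2\beta_2(y)\big).
\]
It is the only one in $\D$, by the Schwarz lemma. By (\ref{atom}) and (\ref{groot}),
\[
\mu(\{\lambda\})=\lim_{t\to1^-}\frac{1-t}{1-y(t)}.
\]
The equation in (\ref{cubic}) says that $\Psi(1,1)=1$. When it holds,
\[
\partial_y\Psi(1,1)=\kappa,\qquad\partial_t\Psi(1,1)=2(1+|\beta_1'(w)|).
\]
If $\lambda$ is an atom, then $y(t)\to1$, so $\Psi(1,1)=1$. Expanding $y=\Psi(t,y)$ to first order at $(1,1)$ yields $(1-\kappa)/\mu(\{\lambda\})=2(1+|\beta_1'(w)|)$. This is (\ref{weight}), and it forces $\kappa<1$.

Conversely, assume (\ref{cubic}). The implicit function theorem provides a fixed point $\tilde y(t)$ with $\tilde y(1)=1$ and $\tilde y'(1)=2(1+|\beta_1'(w)|)/(1-\kappa)>0$. For $t<1$ close to $1$ it lies in $\D$, so it equals $y(t)$. Hence $\lambda$ is an atom.

By (\ref{groot}), the root vectors of $U_{ab}(C)$ and $U_{ac}(C)$ have the same spectral measure. The last claim then follows from Theorems \ref{techroot} (a) and \ref{main} (b). \ep

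\noindent{\bf Proof of Corollary \ref{ortho}:} None of these coins is exceptional; in (b), this is because no real orthogonal $3\times3$ matrix has all entries of equal modulus. So we only have to examine (\ref{cubic}). By (\ref{trace}), a point $w\in\Ss$ satisfies $w\beta_i(w)=1$ if and only if $\bar w$ is an eigenvalue of $S$. If its multiplicity is $m$, then $m\leq2$, and comparing residues gives $|\beta_i'(w)|=3/m-1$.

(a) Here $1$ is an eigenvalue of $B$, of multiplicity $m_2$, so $\beta_2(1)=1$. At an atom, $\lambda^2$ is an eigenvalue of $A$, of multiplicity $m_1$, and $\kappa=(3/m_1-1)(3/m_2-1)<1$. This forces $m_1=m_2=2$. Taking $D_+=\lambda^2\un$, $D_-=\un$ and $J=\Z_3$ gives $n(\lambda)>0$, contrary to Proposition \ref{compute}.

(b) Here $\Delta=-1$, $c_1+c_2=-1-c_0$, $c_1c_2=c_0(1+c_0)$ and $-1<c_1,c_2\leq1/3$. If one entry equals $1/3$, the other two equal $-2/3$.

Suppose $c_2=1/3$. Then $\beta_2(w)=(1+3w)/(3+w)$, so $\beta_2(1)=1$ and $|\beta_2'(1)|=1/2$. The eigenvalues $-1,e^{\pm2\pi i/3}$ of $A$ are simple, so $\kappa=1$ and there is no atom. Both inequalities in (b) fail, as required.

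Suppose $c_2<1/3$. Then $\beta_2(1)=-1$, $|\beta_2'(1)|=2(1+c_2)/(1-3c_2)$ and $w=-\bar\lambda^2$. The equation in (\ref{cubic}) becomes
\[
0=1+w\beta_1(w)=\frac{(1-w)\big(1+(1-c_1)w+w^2\big)}{1-2c_1w-c_1w^2}.
\]
The point $w=1$, that is $\lambda=\pm i$, is a solution unless $c_1=1/3$, in which case $c_0=-2/3$. At this solution,
\[
\kappa=\frac{4(1+c_1)(1+c_2)}{(1-3c_1)(1-3c_2)}=\frac{4c_0^2}{(2+3c_0)^2},
\]
which is less than one exactly when $c_0>-2/5$. At the two roots of the quadratic factor,
\[
|1-w|^2=3-c_1,\quad|2w+1-c_1|^2=(1+c_1)(3-c_1),\quad|1-2c_1w-c_1w^2|^2=(1+c_1)^3.
\]
Hence $1+|\beta_1'(w)|=|(w\beta_1)'(w)|=(3-c_1)/(1+c_1)$, and
\[
\kappa=\frac{4(1-c_1)(1+c_2)}{(1+c_1)(1-3c_2)}.
\]
This gives the second condition. \ep

\end{document}
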